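\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}

\title{Listing Even Cycles in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Bondy--Simonovits theorem, every $n$-node graph with $C_k n^{1+1/k}$ edges contains a $2k$-cycle. We determine how fast these cycles can be found. For every fixed $k\ge 2$, we give a randomized algorithm that lists $t$ distinct $2k$-cycles of such a graph in $O(\sqrt{nt}+t)$ expected time, for every $t$ up to a constant fraction of the number that the edge count guarantees. In particular, one cycle takes $O(\sqrt n)$ time. We also prove an unconditional lower bound that matches this running time up to polylogarithmic factors, for all $k$ and $t$. For one $4$-cycle in a graph with $n^{3/2+\varepsilon}$ edges, the previous bound was $O(n^{5/4-\varepsilon/2})$, by Pant and Williams (2026).
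\end{abstract}

\section{Introduction}

Let $G$ be a simple undirected graph with $n$ nodes and $m$ edges, and fix an integer $k\ge2$. In the $C_{2k}$-\emph{listing} problem we receive a number $t$ and must output $t$ distinct cycles of length exactly $2k$. The cycles may have chords. Throughout, hidden constants may depend on $k$, and $\widetilde O$ hides factors polylogarithmic in $n$.

Even cycles are special because density alone forces them. Bondy and Simonovits \cite{BS74} proved that $100kn^{1+1/k}$ edges force a $2k$-cycle. Above a threshold of the same order there are in fact $\Omega((m/n)^{2k})$ such cycles (a result of Simonovits; see \cite{MS16}). We ask how much of the graph an algorithm has to read in order to list them.

\paragraph*{Known results on even cycles.}
Yuster and Zwick \cite{YZ97} find a $2k$-cycle, if there is one, in $O(n^2)$ time. Dahlgaard, Knudsen and St\"ockel \cite{DKS17} do so in $O(m^{2k/(k+1)})$ time. For listing, $\widetilde O(\min\{n^2,m^{4/3}\}+t)$ time is known for $4$-cycles (see \cite{JX23}), and Jin, Vassilevska Williams and Zhou \cite{JVZ24} obtained $\widetilde O(n^2+t)$ time for $6$-cycles. Later papers treat sparse graphs and longer even cycles \cite{VW24,NNP26,LEC26}. These algorithms work on all graphs, and their time bounds are at least linear in the input size. The matching lower bounds for $4$-cycle listing \cite{ABF23,JX23} assume the 3SUM hypothesis, which has now been refuted \cite{AV26}.

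The closest earlier result is due to Pant and Williams \cite[Theorem 8]{PW26}, who observed that the problem becomes sublinear above the threshold. They find one $4$-cycle in a graph with $n^{3/2+\varepsilon}$ edges in $O(n^{5/4-\varepsilon/2})$ expected time, and also give the bound $O(n^{2-4\varepsilon})$.

\paragraph*{Our results.}
The graph is given by its adjacency lists, each in arbitrary order, stored one after another in an array of length $2m$ together with a table of their starting positions. We work in the word RAM, where a hash table operation takes $O(1)$ expected time.

\begin{theorem}[Listing above the threshold]\label{thm:main}
Fix $k\ge2$ and let $c_k=4^{-6k-9}/k$. There is a Las Vegas algorithm that, given a graph with
\begin{equation}\label{eq:dense}
m\ \ge\ 128k^2n^{1+1/k}
\end{equation}
and an integer $1\le t\le c_k(m/n)^{2k}$, lists $t$ distinct $2k$-cycles in $O(\sqrt{nt}+t)$ expected time.
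\end{theorem}

Thus the first cycle costs $O(\sqrt n)$ time, whatever its even length, and from $t=n$ onward the cost per cycle is constant. No regularity or expansion is assumed.

The range of $t$ is best possible up to the constant $c_k$, since a random graph has $O((m/n)^{2k})$ cycles of length $2k$. Under \eqref{eq:dense} the range includes every $t\le n^2/128$. For larger $t$, an $\widetilde O(n^2+t)$-time algorithm, such as that of \cite{JVZ24} for $k=3$, already runs in $\widetilde O(t)$ time. For $k\in\{2,3,5\}$, condition \eqref{eq:dense} is also best possible up to the constant, because there are $C_{2k}$-free graphs with $\Omega(n^{1+1/k})$ edges (see \cite{Ben66}).

Our second theorem shows that the term $\sqrt{nt}$ is necessary. It uses no hardness hypothesis.

\begin{theorem}[Matching lower bound]\label{thm:lower}
Fix $k\ge2$. Let $n$ be even and sufficiently large, and let $1\le t\le n$. Suppose a randomized algorithm outputs $t$ distinct $2k$-cycles with probability at least $1/2$ on every $n$-node graph satisfying \eqref{eq:dense}. Then in the worst case it reads at least $\sqrt{nt}/(\log n)^{O(1)}$ entries of the adjacency lists.
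\end{theorem}

For $t>n$, writing the output already takes $\Omega(\sqrt{nt}+t)$ time. So the two theorems settle the worst-case complexity of listing above the threshold, in terms of $n$ and $t$, up to polylogarithmic factors. For a single cycle we get bounds with no logarithmic gap, and we also cover other input formats.

\begin{theorem}[One cycle]\label{thm:one}
In a graph satisfying \eqref{eq:dense}, with $m$ known, a $2k$-cycle can be found in expected time
\begin{enumerate}
\item $O(\sqrt n)$ from the adjacency lists;
\item $O(\min\{\sqrt n,\,n^2/m\})$ from the adjacency lists and the adjacency matrix;
\item $O((n^2/m)^2)$ from the adjacency matrix alone.
\end{enumerate}
The first two bounds are optimal up to a constant factor, already for $d$-regular bipartite graphs, for every $d\le n/100$ for which \eqref{eq:dense} holds.
\end{theorem}

For $k=2$ and $m=n^{3/2+\varepsilon}$, these bounds are $n^{1/2}$, $n^{1/2-\varepsilon}$ and $n^{1-2\varepsilon}$. Each improves on \cite{PW26}.

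The algorithm is a birthday search. It runs many $k$-step random walks from one node and joins two walks that end at the same node. Collisions are easy to get. The difficulty is that colliding walks may overlap, and that the collisions without overlap may all come from a few starting nodes. We prove a local form of the Bondy--Simonovits theorem (Lemma~\ref{lem:good}) that rules this out for a constant fraction of the starting nodes, weighted by degree. For the lower bound, $q$ queries to a random regular graph give $O(q^2/n)$ collisions in expectation, but an adaptive algorithm could try to use each collision in many cycles. We show that it gains at most a polylogarithmic factor.

We do not resolve the central open problem of the area, which is whether $2k$-cycles can be detected in $O(n^{2-\varepsilon})$ time in \emph{all} graphs. Our algorithm gives no guarantee for graphs just below the threshold.

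\paragraph*{Further related works.}
Collisions of random walks were used for property testing by Goldreich and Ron \cite{GR99}. Czumaj et al.\ \cite{CGR14} find a cycle in $\widetilde O(\sqrt n)$ time in bounded-degree graphs that are far from being forests, but its length cannot be prescribed exactly. The lower bound in Theorem~\ref{thm:one} follows the standard arguments of \cite{GR02,KKR04}.

Comparing degenerate closed walks with all closed walks is an idea of Janzer \cite{Jan23}, and degree weights were used in such arguments in \cite{JS24,KLLT24}. Our Lemma~\ref{lem:trace} is a variant of these. The light and tame paths of Section~\ref{sec:lower} are an online version of the good and admissible paths of Conlon, Janzer and Lee \cite{CJL21}. We keep two paths disjoint by color-coding \cite{AYZ95}.

\section{Algorithm for Listing $t$ Cycles}\label{sec:alg}

In this section we prove Theorem~\ref{thm:main}. Write $d(v)$ for the degree of $v$ in $G$, and set
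\[
\delta=\frac{m}{4n}\ \ge\ 32k^2n^{1/k},\qquad r=\min\{t,n\},\qquad s=\bigl\lceil 2^{k+2}\sqrt{nr}\,\bigr\rceil .
\]
A node is \emph{large} if its degree is at least $\delta$. Fewer than $n\delta=m/4$ edges touch a node that is not large. For a walk $W=(w_0,\dots,w_k)$, let
\[
\mu(W)=\prod_{i=0}^{k-1}\frac1{d(w_i)}
\]
be the probability that a simple random walk from $w_0$ follows $W$.

The algorithm repeats independent \emph{rounds}. It keeps the cycles reported so far in a hash table and halts as soon as there are $t$ of them. Section~\ref{sub:round} describes a round. Section~\ref{sub:good} contains the main structural argument, and Section~\ref{sub:time} bounds the running time.

\subsection{One Round}\label{sub:round}

\paragraph*{Stage I: Sample paths.}
Read a uniformly random entry $u$ of the adjacency array, so that each node $u$ is picked with probability $d(u)/2m$. Color the nodes red or blue, independently and uniformly. The color of a node is drawn only when it is first needed.

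Run two batches of $s$ independent $k$-step random walks from $u$. Discard every walk that repeats a node or visits a node that is not large. For each endpoint $v$, store two sets, without duplicates:
\begin{itemize}
\item $R_v$, the remaining walks of the first batch that end at $v$ and whose $k-1$ inner nodes are red;
\item $B_v$, the remaining walks of the second batch that end at $v$ and whose $k-1$ inner nodes are blue.
\end{itemize}

\paragraph*{Stage II: Report cycles.}
For each endpoint $v$ and each pair in $R_v\times B_v$, join the two paths. Report the result unless it has been reported before.

\medskip
The two paths have the same ends and disjoint, nonempty interiors, so they form a $2k$-cycle. We say that the round \emph{forms} this cycle. Distinct pairs form distinct cycles, because the cycle and $u$ determine the two halves, and the colors determine their order. The round takes $O(s+F)$ expected time, where $F$ is the number of cycles formed.

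\subsection{Many Starting Nodes Are Good}\label{sub:good}

Give a closed walk $(v_0,\dots,v_{2k-1})$ the \emph{weight} $\prod_{i=0}^{2k-1}1/d(v_i)$. Call it \emph{degenerate} if two of its $2k$ nodes coincide. Degrees always refer to $G$, even for walks in a subgraph.

\begin{lemma}\label{lem:trace}
Let $U$ be a set of large nodes that spans at least $m/2$ edges. Let $\tau$ be the total weight of the closed $2k$-walks in $G[U]$. Then $\tau\ge4^{-k}$, and the degenerate ones have total weight at most $\tau/4$.
\end{lemma}

\begin{proof}
Let $M$ be the symmetric matrix indexed by $U$ with $M_{xy}=1/\sqrt{d(x)d(y)}$ on edges and $0$ elsewhere. Let $\lambda_i$ be its eigenvalues, with orthonormal eigenvectors $\phi_i$. Then $\tau=\operatorname{tr}M^{2k}=\sum_i\lambda_i^{2k}$. The vector $f(x)=\sqrt{d(x)}$ has $f^{\mathsf T}Mf\ge m$ and $f^{\mathsf T}f\le 2m$. So some eigenvalue is at least $1/2$, and $\tau\ge4^{-k}$.

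Fix two positions $i<j$ and put $g=j-i$. As $G$ has no loops, $v_i=v_j$ requires $2\le g\le 2k-2$. The closed walks with $v_i=v_j$ have total weight $\sum_x(M^g)_{xx}(M^{2k-g})_{xx}$. For fixed $x$, let $a_h=\sum_i\phi_i(x)^2|\lambda_i|^h$. Then $0\le(M^h)_{xx}\le a_h$, with equality on the right for even $h$. By H\"older's inequality $a_h$ is log-convex in $h$, so
\[
(M^g)_{xx}(M^{2k-g})_{xx}\ \le\ a_ga_{2k-g}\ \le\ a_2a_{2k-2}\ =\ (M^2)_{xx}(M^{2k-2})_{xx}.
\]
The entry $(M^2)_{xx}$ is a sum of at most $d(x)$ terms, each at most $1/(d(x)\delta)$. Hence it is at most $1/\delta$. There are fewer than $2k^2$ pairs of positions, so the degenerate weight is at most $(2k^2/\delta)\operatorname{tr}M^{2k-2}$. By H\"older's inequality and $\tau\ge 4^{-k}$,
\[
\operatorname{tr}M^{2k-2}\ \le\ n^{1/k}\tau^{1-1/k}\ \le\ 4n^{1/k}\tau .
\]
The degenerate weight is therefore at most $8k^2n^{1/k}\tau/\delta\le\tau/4$.
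\end{proof}

Lemma~\ref{lem:trace} does not say where the weight lies. It could sit in a small part of the graph that the algorithm never reaches. To get around this, we apply the lemma to the set of starting nodes for which we have no guarantee.

Let $\mathcal W$ be a set of $k$-step walks from $u$ that visit only large nodes. Let $p_v$ be the sum of $\mu(W)$ over the walks in $\mathcal W$ that end at $v$, and let $\Lambda=\sum_vp_v^2$. We call $u$ \emph{good} if, for some such $\mathcal W$,
\begin{equation}\label{eq:good}
\Lambda\ge\frac{4^{-k-2}}{n}
\qquad\text{and}\qquad
\sum_{\substack{(W,W')\in\mathcal W^2\\ W,W'\text{ form a $2k$-cycle}}}\mu(W)\mu(W')\ \ge\ \frac\Lambda2 .
\end{equation}

\begin{lemma}[Local even cycle theorem]\label{lem:good}
The degrees of the good nodes sum to at least $m/4$.
\end{lemma}

\begin{proof}
Suppose not, and let $U$ be the set of large nodes that are not good. Then $U$ spans at least $m-m/4-m/4=m/2$ edges, so Lemma~\ref{lem:trace} applies.

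For $u,v\in U$, let $p_{uv}$ be the sum of $\mu(W)$ over the $k$-step walks from $u$ to $v$ in $G[U]$. A closed $2k$-walk with $v_0=u$ and $v_k=v$ is the same thing as an ordered pair $(W,W')$ of such walks, and its weight is $\mu(W)\mu(W')\,d(u)/d(v)$. These closed walks thus have total weight $p_{uv}^2\,d(u)/d(v)$. Call $(u,v)$ \emph{clean} if at most half of this weight is degenerate.

The pairs that are not clean carry weight at most $2\cdot\tau/4$, so the clean pairs carry at least $\tau/2$. Since $\sum_{u\in U}d(u)\le2m$, some $u\in U$ satisfies
\[
\sum_{v:\,(u,v)\text{ clean}}p_{uv}^2\,\frac{d(u)}{d(v)}\ \ge\ \frac\tau2\cdot\frac{d(u)}{2m}.
\]
Let $\mathcal W$ consist of the $k$-step walks in $G[U]$ from this $u$ to the nodes $v$ with $(u,v)$ clean. As $d(v)\ge\delta$, we get $\Lambda\ge\delta\tau/(4m)=\tau/(16n)\ge4^{-k-2}/n$. Cleanness gives the second condition in \eqref{eq:good}. So $u$ is good, contradicting $u\in U$.
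\end{proof}

\subsection{Bounding the Running Time}\label{sub:time}

Let $\gamma=4^{-3k-6}$. In the next two lemmas we let a round run to completion.

\begin{lemma}\label{lem:many}
The number $F$ of cycles formed in a round satisfies $\E[\min\{F,r\}]\ge\gamma r$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:good}, the starting node $u$ is good with probability at least $1/8$. Fix such a $u$ and a set $\mathcal W$ satisfying \eqref{eq:good}. Put $x_v=sp_v$ and $L=\sum_vx_v^2=s^2\Lambda$. By the choice of $s$, we have $L\ge r\ge1$. Let $X\le F$ be the number of pairs joined in Stage II whose two walks both lie in $\mathcal W$.

Each $W\in\mathcal W$ has $s\mu(W)\le 2^{k+3}n/\delta^k\le1$. So it appears in a given batch with probability $1-(1-\mu(W))^s\ge s\mu(W)/2$. An ordered pair of walks that form a cycle gets the required colors with probability $4^{-(k-1)}$. The two batches and the coloring are independent, so
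\[
\E X\ \ge\ 4^{-(k-1)}\cdot\frac{s^2}4\cdot\frac\Lambda2\ =\ \frac{4^{-k}L}{2}.
\]

Let $A_v$ and $A'_v$ count, with multiplicity, the walks of the first and second batch that lie in $\mathcal W$ and end at $v$. Then $X\le\sum_vA_vA'_v$. We have $\E[A_vA_w]\le x_vx_w$ for $v\ne w$, and $\E[A_v^2]\le x_v^2+x_v$. Therefore
\[
\E X^2\ \le\ \sum_{v,w}\E[A_vA_w]^2\ \le\ L^2+2\sum_vx_v^3+L\ \le\ L^2+2L^{3/2}+L\ \le\ 4L^2 .
\]
By the Paley--Zygmund inequality, $X\ge\E X/2\ge4^{-k-1}r$ with probability at least $(\E X)^2/(4\E X^2)\ge4^{-2k-3}$. Altogether, $\E[\min\{F,r\}]\ge\frac18\cdot4^{-3k-4}r\ge\gamma r$.
\end{proof}

\begin{lemma}\label{lem:old}
Fix a set of at most $t$ cycles. The expected number of them formed in a round is at most $\gamma r/2$.
\end{lemma}

\begin{proof}
A cycle can be formed only if all its nodes are large. There are $4k$ ways to choose its starting node $u$ and the order $(W,W')$ of its two halves. Each choice occurs with probability at most
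\[
\frac{d(u)}{2m}\cdot s\mu(W)\cdot s\mu(W')\ \le\ \frac{s^2}{2m\,\delta^{2k-1}}\ =\ \frac{s^2}{8n\,\delta^{2k}}.
\]
We have $s^2\le4^{k+3}nr$ and $t\le c_k4^{2k}\delta^{2k}$. So the expectation is at most $kc_k4^{3k+3}r/2=\gamma r/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho$ be the number of rounds started. Let $Y_i$ be the number of new cycles that round $i$ would form if run to completion. Given that round $i$ starts, and given all earlier rounds, Lemmas~\ref{lem:many} and~\ref{lem:old} show that $\E[\min\{Y_i,r\}]\ge\gamma r/2$. On the other hand, $\sum_{i\le\rho}\min\{Y_i,r\}\le t+r$ always holds. Taking expectations gives $\E\rho\le2(t+r)/(\gamma r)=O(t/r)$.

Reporting new cycles takes $O(t)$ expected time in total. By Lemma~\ref{lem:old}, the remaining work in a round takes $O(s+r)=O(s)$ expected time, given all earlier rounds. The total is $O(t+ts/r)$. This is $O(\sqrt{nt})$ if $t\le n$, and $O(t)$ if $t>n$.
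\end{proof}

\section{Lower Bound for Listing $t$ Cycles}\label{sec:lower}

The hard input is a random regular bipartite graph. Section~\ref{sub:dist} shows that the answers to queries are nearly uniform. Section~\ref{sub:paths} bounds the number of paths that an algorithm can uncover, and Section~\ref{sub:cycles} deduces Theorem~\ref{thm:lower}.

\subsection{The Hard Distribution}\label{sub:dist}

Let $n=2N$ and $1\le d\le N/50$. Take $N$ left nodes and $N$ right nodes. Each has $d$ \emph{ports}, which are the positions in its adjacency list. Choose a perfect matching between the left and right ports, uniformly among those that create no parallel edges. This gives a $d$-regular graph with $m=dN$.

By Yao's principle it suffices to consider deterministic algorithms on this distribution. A \emph{query} names a port, and we reveal the port matched to it. We may assume that no query names a port whose partner is already known. The next lemma also allows for known non-edges, which we need in Section~\ref{sec:one}.

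\begin{lemma}\label{lem:switch}
Condition on at most $N/10$ revealed pairs of ports, and on at most $N/10$ pairs of nodes being non-adjacent. Then:
\begin{enumerate}
\item[(a)] a given unrevealed port leads to a given node with probability at most $2/N$;
\item[(b)] two given nodes that are not joined by a revealed edge are adjacent with probability at most $2d/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha$ be an unrevealed port of a left node $x$, and $\beta$ an unrevealed port of a right node $y$. Both claims follow from a union bound once we show that $\alpha$ is matched to $\beta$ with probability at most $2/(dN)$.

Take a matching that satisfies the conditions and contains $\alpha\beta$. Choose an unrevealed matched pair $\alpha'\beta'$, joining a left node $x'$ to a right node $y'$, such that neither $xy'$ nor $x'y$ is an edge or a prescribed non-edge. The number of choices is at least
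\[
dN-N/10-2d(d+N/10)\ \ge\ dN/2 .
\]
Replace $\alpha\beta$ and $\alpha'\beta'$ by $\alpha\beta'$ and $\alpha'\beta$. The new matching has no parallel edges and still satisfies the conditions. It also determines the old matching and the choice, since $\beta'$ and $\alpha'$ are the new partners of $\alpha$ and $\beta$. So the matchings that contain $\alpha\beta$ make up at most a $2/(dN)$ fraction.
\end{proof}

\subsection{Bounding the Number of Revealed Paths}\label{sub:paths}

For the rest of this section let $d=\lceil512k^2N^{1/k}\rceil$. Then \eqref{eq:dense} holds, $d^k=O(N)$, and $d\le N/50$ for large $N$. Consider an algorithm that makes exactly $q$ queries, where $1\le q\le N/10$. Say that query $j$ is made at a port of node $x_j$ and is answered by node $y_j$. Let $H_j$ be the graph formed by the first $j$ revealed edges. Let $H=H_q$, which has at most $2q$ nodes. A \emph{path} is a sequence of distinct nodes in which consecutive nodes are adjacent, so paths have a direction.

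\begin{lemma}\label{lem:paths}
The expected number of paths of length $2k$ in $H$ is at most $q^2(\log n)^{O(1)}$.
\end{lemma}

If $H$ were a forest, a path would be determined by its ends, and the lemma would be immediate. In general, an algorithm can make some pairs of nodes have many paths between them. We show that this requires many walks leaving both nodes, and we bound the number of walks spectrally.

We use a standard tail bound. Let $X_1,\dots,X_q\in[0,J]$, where $X_j$ is determined by the first $j$ answers. Let $e_j$ be the expectation of $X_j$ given the first $j-1$ answers. Then
\begin{equation}\label{eq:tail}
\Pr\Bigl[\sum_jX_j>2\sum_je_j+Jz\Bigr]\le \exp(-z)\qquad\text{for all }z>0.
\end{equation}
Indeed, $\exp(x)\le1+2x$ on $[0,1]$, so $\exp\bigl(\sum_{i\le j}(X_i-2e_i)/J\bigr)$ is a supermartingale, and Markov's inequality applies.

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
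Set $z=\lceil(2k+4)\ln n\rceil$. Define $K_0=1$ and $K_\ell=4kzK_{\ell-1}^2$ for $1\le\ell\le2k$. These numbers increase with $\ell$ and are all $(\log n)^{O(1)}$. Let $a_i(u,v)$ be the number of walks of length $i$ from $u$ to $v$ that use only edges of $H$, and let $w_i(u)=\sum_va_i(u,v)$.

\paragraph*{Step 1: Label the paths.}
Every single node of $G$ is a \emph{light} path of length $0$. Order the paths of positive length in $H$ by the time at which they become fully revealed. Break ties by length, shorter first, and then lexicographically. Following this order, label each path of length $\ell\le 2k$ as follows.
\begin{itemize}
\item It is \emph{tame} if all its proper subpaths are light.
\item It is \emph{light} if it is among the first $K_\ell$ tame paths of length $\ell$ with its first and last node.
\end{itemize}
Proper subpaths come earlier in the order, so this is well defined. The labels of the paths in $H_j$ depend only on the first $j$ answers.

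Let $T_\ell(u,v)$ be the number of tame paths of length $\ell$ from $u$ to $v$. At most $K_\ell$ paths of length $\ell$ from $u$ to $v$ are light, and exactly $\max\{T_\ell(u,v)-K_\ell,0\}$ are tame but not light.

\paragraph*{Step 2: Count the tame paths between two nodes.}
Fix nodes $u,v$ of $G$ and a length $1\le\ell\le2k$. Let $X_j$ be the number of tame paths of length $\ell$ from $u$ to $v$ that become fully revealed at query $j$. Such a path uses the edge $x_jy_j$ in one of $\ell$ positions and one of two directions. The pieces before and after this edge are light paths, all of whose edges lie in $H_{j-1}$. Hence $X_j\le J$, where $J=4kK_{\ell-1}^2$.

Consider the paths whose $i$th edge goes from $x_j$ to $y_j$. By Lemma~\ref{lem:switch}(a), and since $H_{j-1}\subseteq H$, their contribution to $e_j$ is at most
\[
\frac2N\sum_y a_{i-1}(u,x_j)\,a_{\ell-i}(y,v)\ =\ \frac2N\,a_{i-1}(u,x_j)\,w_{\ell-i}(v).
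\]
Distinct queries at a node reveal distinct edges at that node, so $\sum_ja_{i-1}(u,x_j)\le w_i(u)$. The other direction is symmetric. Thus
\[
\sum_je_j\ \le\ \frac4N\sum_{i=0}^{\ell}w_i(u)\,w_{\ell-i}(v).
\]
Since $Jz=K_\ell$, inequality \eqref{eq:tail} shows that, except with probability $\exp(-z)$,
\begin{equation}\label{eq:tame}
T_\ell(u,v)-K_\ell\ \le\ \frac8N\sum_{i=0}^{\ell}w_i(u)\,w_{\ell-i}(v).
\end{equation}

\paragraph*{Step 3: Count the walks.}
By Lemma~\ref{lem:switch}(a) and \eqref{eq:tail} with $J=1$, a fixed node is the answer to at most $4q/N+z\le2z$ queries, except with probability $\exp(-z)$. Suppose this holds for every node.

Write the adjacency matrix of $H$ as $A=D+D^{\mathsf T}$, where $D$ has a $1$ in each position $(x_j,y_j)$. The row sums of $D$ are at most $d$ and its column sums are at most $2z$. So its spectral norm is at most $\sqrt{2zd}$, and
\[
\|A\|^{2k}\le(8zd)^k=O(z^kN).
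\]
Moreover, for all $b,i\ge0$,
\begin{equation}\label{eq:walks}
\sum_{u\in V(H)}w_b(u)\,w_i(u)\ =\ \mathbf 1^{\mathsf T}A^{b+i}\mathbf 1\ \le\ 2q\,\|A\|^{b+i}.
\end{equation}

\paragraph*{Step 4: Count all paths.}
Some event from Step 2 or Step 3 fails with probability at most $(2kn^2+n)\exp(-z)$. There are never more than $n^{2k+1}$ paths of length $2k$, so these outcomes contribute $O(1)$ to the expectation. Assume now that all the events hold.

At most $(2q)^2K_{2k}$ paths of length $2k$ are light. In any other path of length $2k$, a shortest subpath that is not light is tame. Say this subpath has length $\ell$, runs from $u$ to $v$, and has $b$ edges before it and $c$ edges after it, so that $b+\ell+c=2k$. By \eqref{eq:tame} and \eqref{eq:walks}, the number of paths with given $b,\ell,c$ is at most
\[
\sum_{u,v\in V(H)}w_b(u)\,w_c(v)\cdot\frac8N\sum_{i=0}^{\ell}w_i(u)\,w_{\ell-i}(v)
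\ \le\ \frac{8(\ell+1)}{N}\,(2q)^2\,\|A\|^{2k}\ =\ O(q^2z^k).
\]
There are $O(1)$ choices of $b,\ell,c$, which completes the proof.
\end{proof}

\subsection{From Paths to Cycles}\label{sub:cycles}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $q$ be the worst-case number of queries. If $q>N/10$, then $q\ge\sqrt{nt}/20$ because $t\le n$, and we are done. Otherwise we pad the algorithm to exactly $q$ queries and use the notation above.

Let $P_j$ be the number of paths of length $2k-1$ in $H_{j-1}$ that end at $x_j$. Query $j$ closes such a path into a $2k$-cycle only if $y_j$ is its first node. By Lemma~\ref{lem:switch}(a), the expected number of $2k$-cycles in $H$ is at most $(2/N)\sum_j\E P_j$.

By the same lemma, given the earlier answers, $y_j$ lies outside $H_{j-1}$ with probability at least $1-4q/N\ge1/2$. In that case query $j$ creates at least $P_j$ new paths of length $2k$. So $\sum_j\E P_j$ is at most twice the expected number of paths of length $2k$ in $H$. With Lemma~\ref{lem:paths}, this gives
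\[
\E[\text{number of $2k$-cycles in }H]\ \le\ \frac{q^2(\log n)^{O(1)}}{n}.
\]

If the output uses a pair of nodes that is not an edge of $H$, then by Lemma~\ref{lem:switch}(b) the first such pair is an edge of $G$ with probability at most $2d/N\le1/25$. If the output uses no such pair, it can be correct only when $H$ contains $t$ cycles of length $2k$. By Markov's inequality, the success probability is at most $1/25+q^2(\log n)^{O(1)}/(nt)$. For this to reach $1/2$, we need $q\ge\sqrt{nt}/(\log n)^{O(1)}$.
\end{proof}

\section{Finding One Cycle}\label{sec:one}

It remains to prove Theorem~\ref{thm:one}. Its first bound is Theorem~\ref{thm:main} with $t=1$.

\paragraph*{Lists and matrix.}
It suffices to achieve $O(n^2/m)$ expected time. Repeat the following constant-time trial. Pick $v_0$ with probability $d(v_0)/2m$, and take a random walk $v_0,\dots,v_{2k-1}$. Accept if its nodes are distinct and the matrix shows that $v_{2k-1}$ is adjacent to $v_0$.

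A non-degenerate closed $2k$-walk on large nodes, of weight $w$, is produced with probability
\[
w\cdot\frac{d(v_0)\,d(v_{2k-1})}{2m}\ \ge\ w\cdot\frac{\delta^2}{2m}\ =\ w\cdot\frac{m}{32n^2}.
\]
By Lemma~\ref{lem:trace}, applied to the set of all large nodes, these weights sum to at least $\frac34\cdot4^{-k}$. So a trial accepts with probability $\Omega(m/n^2)$.

\paragraph*{Matrix only.}
We simulate the same trial. To pick $v_0$, probe random entries until one equals $1$, and take its row. To step from a node, probe up to $\lceil n/\delta\rceil$ random entries of its row and move to the first neighbor found. If none is found, abandon the trial.

At a large node this step succeeds with probability at least $1/2$, and it then returns a uniformly random neighbor. So a trial still accepts with probability $\Omega(m/n^2)$. It takes $O(n^2/m)$ expected time, which gives $O((n^2/m)^2)$ in total.

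\paragraph*{Optimality.}
Use the distribution of Section~\ref{sub:dist} with the given $d\le N/50$. Suppose a deterministic algorithm makes $q\le\sqrt N/10$ queries in total, of which at most $N/(20d)$ are to the matrix. Call a query a \emph{surprise} if it is a list query that returns a node appearing in an earlier query or answer, or a matrix query that finds an edge not revealed before.

Lemma~\ref{lem:switch} applies until the first surprise. So a surprise occurs with probability at most
\[
q\cdot2q\cdot\frac2N+\frac N{20d}\cdot\frac{2d}N\ \le\ 0.14 .
\]
Without a surprise, the revealed edges form a forest. The output cycle then uses an unrevealed pair of nodes, and it is correct with probability at most $2d/N\le0.04$. The algorithm therefore succeeds with probability below $1/2$.

Hence $\Omega(\min\{\sqrt N,N/d\})=\Omega(\min\{\sqrt n,n^2/m\})$ queries are needed, and $\Omega(\sqrt n)$ are needed when there are no matrix queries. By Markov's inequality, the same bounds hold for the expected time of a Las Vegas algorithm. \qed

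\end{document}
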